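\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bo}{{\bar\omega}}
\newcommand{\Lq}{\mathcal L^{\bar\omega}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

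\title{Gaussian and random quenched limit laws for\\ random walks in cooling random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk in a cooling random environment moves in an i.i.d.\ medium on $\Z$ that is redrawn after time intervals of prescribed lengths $T_1,T_2,\dots$. When the static walk has $s$-stable fluctuations, $s\in(1,2)$, and $T_k$ grows polynomially, Avena, da Costa and Peterson showed that the annealed limit is Gaussian, tempered stable or stable. We prove the trichotomy under the quenched law, and theirs follows by averaging. Below the critical exponent the central limit theorem holds in almost every environment. At and above it, the quenched law converges in distribution to a random measure, which at criticality is given by a Poisson-driven stochastic flow.

For an arbitrary cooling sequence we give a necessary and sufficient condition for a deterministic quenched limit to exist in probability. For every non-decreasing sequence we give one for a limit to exist almost surely. The two conditions differ. If $T_k^{s-1}\sim k/(\log\log k)^\alpha$, the first reads $\alpha>0$ and the second $\alpha>2$.
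\end{abstract}

\section{Context and overview}

\paragraph{A frozen medium and its resampling.}
A transient one-dimensional Random Walk in Random Environment (RWRE) is slowed down by traps, whose strength is measured by an exponent $s>0$. For $s\in(1,2)$ the walk has positive speed \cite{Sol}. Its fluctuations under the annealed law, that is after averaging over the medium, are $s$-stable \cite{KKS}. Under the quenched law, with the medium fixed, it has no limiting distribution \cite{Pet}. Instead, the quenched laws of its hitting times converge in distribution as random measures \cite{PS,DG,ESTZ}.

The Random Walk in Cooling Random Environment (RWCRE) of Avena and den Hollander \cite{AdH} is obtained by redrawing the whole medium after time intervals of lengths $T_1,T_2,\dots$. For $T_k\equiv1$ the medium is i.i.d.\ in space and time, and the central limit theorem holds in almost every medium \cite{RS}. We ask how much resampling is needed for this, and what happens when there is less.

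\paragraph{State of the art.}
Annealed limit laws of RWCRE have been obtained in the recurrent case and for $s>2$ \cite{AdH,ACCH2}, and for $s\in(0,1)$ and $s=2$ \cite{CPX}. See \cite{AC} for a recent survey. The work closest to ours is that of Avena, da Costa and Peterson \cite{ACP} on $s\in(1,2)$. For $T_k\sim Ak^a$ they prove that the annealed limit is Gaussian, generalized tempered stable or stable, according as $a$ is smaller than, equal to or larger than $1/(s-1)$. They also give sufficient conditions for these limits for other sequences.

Under the quenched law, the law of large numbers and large deviations are treated in \cite{ACCH1}, where the fluctuations are posed as an open problem. We know of no earlier quenched limit theorem for the fluctuations of RWCRE in the stable regime with unbounded $T_k$.

\paragraph{New results at a glance.}
Theorem~\ref{T1} is the quenched trichotomy. It contains \cite[Theorem 1]{ACP}, under a slightly weaker moment assumption. Theorem~\ref{T2} decides, for every cooling sequence, whether a deterministic quenched limit exists in probability. Theorem~\ref{T3} decides, for every non-decreasing sequence, whether a limit exists almost surely. In both theorems the negative statement covers all centerings and scalings, including those that depend on the medium. Theorem~\ref{T4} identifies the random limit for general fast cooling.

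\paragraph{Methods and their origin.}
Under the quenched law the displacements in different cooling intervals are dependent, because the medium that the walk meets depends on where it stands. We therefore study several walks in one medium, in the spirit of \cite{BS}. Our main input is the weak quenched limit theorem of Peterson and Samorodnitsky \cite{PS}. Combined with the branching representation of \cite{KKS}, it yields the joint effect of one trap on several walks (Proposition~\ref{trap}). For a single walk this is a form of the slowdown estimate of \cite{BD}.

Our concentration bound controls a martingale by the overlap of two walks, as is done for directed polymers \cite{CSY}, and uses the exponential estimates of \cite{Fr}. The critical limit is described through its $m$-point motions, as in \cite{LR}.

\paragraph{Structure of the paper.}
Section~\ref{S2} contains the definitions and Section~\ref{S3} the results. The estimates on static RWRE are in Section~\ref{S4}. Gaussian limits are proved in Section~\ref{S5}, random limits in Section~\ref{S6}, and the absence of limits in Section~\ref{S7}. Section~\ref{S8} applies all this to polynomial and nearly critical cooling.

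\section{Setting and background}\label{S2}

\subsection{RWRE: stable regime $s\in(1,2)$}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ with values in $(0,1)$ and law $\mu$. Put $\rho_x=(1-\omega_x)/\omega_x$ and write $\langle\cdot\rangle$ for the $\mu$-average.

\begin{definition}[\bf $s$-admissible law]
Let $s\in(1,2)$. The law $\mu$ is \emph{$s$-admissible} if $\log\rho_0$ is non-lattice and
\[
\langle\log\rho_0\rangle<0,\qquad \langle\rho_0^s\rangle=1,\qquad \langle\rho_0^s\log^+\rho_0\rangle<\infty .
\]
\end{definition}

This is assumed throughout. The $s$-canonical laws of \cite{ACP}, which have $\langle\rho_0^{s+\eps}\rangle<\infty$, are $s$-admissible. By convexity, $\langle\rho_0^t\rangle<1$ for $0<t<s$.

Under $P_x^\omega$, the RWRE $Z$ starts at $x$ and steps from any site $x'$ to the right with probability $\omega_{x'}$, and otherwise to the left. The default starting point is $0$. The speed is $v=(1-\langle\rho_0\rangle)/(1+\langle\rho_0\rangle)$, and $H_x$ is the hitting time of $x$. We write $\PP$ for the joint law of all environments and walks, and $\Longrightarrow$ for convergence in distribution. Probability laws on $\R$ carry the weak topology, with the bounded-Lipschitz metric $\dist$.

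Let $e_1,e_2,\dots$ be independent mean-one exponential variables. For $c>0$, take an independent Poisson process $\{\beta_i\}$ on $(0,\infty)$ with intensity $c\beta^{-1-s}d\beta$. Let $\mathcal R_c$ be the conditional law, given $\{\beta_i\}$, of
\[
\lim_{\eps\downarrow0}\Big(\sum_{\beta_i>\eps}\beta_ie_i-\int_\eps^\infty c\beta^{-s}\,d\beta\Big).
\]

\begin{proposition}[{\bf Weak quenched limit for RWRE} {\cite[Theorem 1.6]{PS}}]\label{PS}
There is $\lambda>0$ such that $P_0^\omega\big(x^{-1/s}(H_x-x/v)\in\cdot\,\big)\Longrightarrow\mathcal R_\lambda$ as $x\to\infty$.
\end{proposition}

We put $\kappa=\lambda v^{1+s}$ and $K_0=\kappa\Gamma(s)/v$.

\subsection{RWCRE: the quenched law}

Fix positive integers $(T_k)_{k\ge1}$ and let $\tau(k)=T_1+\dots+T_k$. We call $[\tau(k-1),\tau(k))$ the $k$-th \emph{block}. Let $\bo=(\omega^{(k)})_{k\geq1}$ be i.i.d.\ with law $\mu$.

\begin{definition}[\bf RWCRE]
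Under the quenched law $P^\bo$, the RWCRE $X$ is the nearest-neighbour Markov chain with $X_0=0$ and
\[
P^\bo(X_{n+1}=x+1\mid X_n=x)=\omega^{(k)}_x,\qquad \tau(k-1)\le n<\tau(k).
\]
\end{definition}

This is the quenched law of \cite{AdH,CPX,AC}. Under $\PP$, the displacement in block $k$ is independent of the past and has the law of $Z_{T_k}$. This gives the representation as a sum that is used in \cite{ACP}. We write $\bar X_n=X_n-\EE X_n$, and $\Lq(V)$ for the law of a variable $V$ under $P^\bo$.

\begin{definition}[\bf Quenched limit laws]
The walk \emph{has a limit law in $\bo$} if $\Lq((X_n-c_n)/a_n)$ converges to a non-Dirac law for some $c_n\in\R$ and $a_n>0$. It \emph{has a quenched limit law in probability} if, for some random variables $c_n(\bo)$ and $a_n(\bo)>0$, these laws converge in probability to a deterministic non-Dirac law.
\end{definition}

Let $T_{k,n}=(n-\tau(k-1))_+\wedge T_k$ be the time spent in block $k$ before time $n$. Define
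\[
q(T,y)=\min\{Ty^{-s},\,T^{3-s}y^{-2}\},
\qquad\text{and let $b_n$ solve}\qquad \sum_kq(T_{k,n},b_n)=1 .
\]
The sequence $b_n$ is non-decreasing, and $\sqrt n\le b_n\le n^{1/s}$. We have
\begin{equation}\label{qscale}
q(T,hy)\le h^{-s}q(T,y)\quad(h\ge1),\qquad q(T+1,y)-q(T,y)\le2y^{-s}.
\end{equation}
In particular $b_{n+1}/b_n\to1$.

\subsection{Relevant distributions}

We denote the standard Gaussian law by $\cN$, and the image of $\mathcal R_\kappa$ under $x\mapsto-x$ by $\cQ_\infty$. To define the critical limit, put
\[
g_\ell(x,d)=(x\wedge d)\ind{0<x<\ell}.
\]

\begin{definition}[\bf The trap flow]\label{flow}
Let $r\in(0,\infty)$ and $\ell(t)=rt^{1/s}$. Let $\Pi$ be a Poisson process of points $(t,w,\beta)\in(0,\infty)\times\R\times(0,\infty)$ with intensity $\kappa\,\ell(t)^{-1}\beta^{-1-s}\,dt\,dw\,d\beta$. Give each point an independent mean-one exponential mark $e$, and let $\widetilde\Pi$ be the compensated marked process. Consider the equation
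\begin{equation}\label{sde}
U_t=-\int_{t'\le t}g_{\ell(t')}(U_{t'-}-w,\beta e)\,\widetilde\Pi(dt',dw,d\beta,de).
\end{equation}
It has a unique strong solution (Section~\ref{S6}). We define $\cQ_r$ as the conditional law of $U_1$ given $\Pi$.
\end{definition}

Here $\Pi$ plays the role of the medium, seen from a frame that moves with the mean of the walk. A trap affects the walkers in $(w,w+\ell)$, which are those that reach it before the next resampling. Such a walker falls behind by $\beta e$, but never beyond $w$, since resampling releases it.

\section{Results}\label{S3}

\begin{theorem}[\bf Quenched trichotomy for polynomial cooling]\label{T1}
Let $T_k\sim Ak^a$ with $A,a\in(0,\infty)$.
\begin{itemize}
\item {\bf(Normal)} If $a<\frac1{s-1}$, then $\Lq(\bar X_n/\sqrt{\Var X_n})\to\cN$ for almost every $\bo$.
\item {\bf(Critical)} If $a=\frac1{s-1}$, then $\Lq(\bar X_n/n^{1/s})\Longrightarrow\cQ_r$, where $r=v(\frac s{s-1})^{1/s}A^{(s-1)/s}$.
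\item {\bf(Stable)} If $a>\frac1{s-1}$, then $\Lq(\bar X_n/n^{1/s})\Longrightarrow\cQ_\infty$.
\end{itemize}
In the last two cases, for almost every $\bo$ the walk has no limit law in $\bo$.
\end{theorem}

The averages of the three limits are the three laws of \cite[Theorem 1]{ACP}, as we check in Section~\ref{S8}. For general cooling, consider the condition
\begin{equation}\tag{G}\label{G}
\gamma_n(\eps):=b_n^{-s}\sum_kT_{k,n}\ind{T_{k,n}>\eps b_n}\longrightarrow0\qquad\text{for every }\eps>0,
\end{equation}
and put $\sigma_n^2=\sum_k\Var(Z_{T_{k,n}})\ind{T_{k,n}\le b_n}$.

\begin{theorem}[\bf Criterion for a limit in probability]\label{T2}
Let $(T_k)$ be arbitrary.
\begin{itemize}
\item[(a)] If \eqref{G} holds, then $\sigma_n\asymp b_n$ and $\Lq(\bar X_n/\sigma_n)\to\cN$ in probability.
\item[(b)] If \eqref{G} fails, the walk has no quenched limit law in probability, and for almost every $\bo$ it has no limit law in $\bo$.
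\end{itemize}
\end{theorem}

For the almost sure statement define, for large $j$,
\[
B_k=\Big(\sum_{i\le k}T_i^{3-s}\Big)^{1/2},\qquad k_j=\max\{k:B_k\le2^j\},\qquad z_j=2^{-j}\max_{k\le k_j}T_k .
\]
The condition $z_j\to0$ is equivalent to $T_k/B_k\to0$, which is the hypothesis of the annealed central limit theorem \cite[Theorem 2]{ACP}. It gives $B_{k-1}\sim B_k$, and $b_{\tau(k)}=B_k$ for large $k$. Hence it implies \eqref{G}. The next condition asks for a rate:
\begin{equation}\tag{A}\label{A}
\sum_j\exp(-\eps/z_j)<\infty\qquad\text{for every }\eps>0 .
\end{equation}
It holds, for instance, if $T_k=o(B_k/\log\log B_k)$.

\begin{theorem}[\bf Criterion for an almost sure limit]\label{T3}\leavevmode
\begin{itemize}
\item[(a)] If \eqref{A} holds, then $\Lq(\bar X_n/\sqrt{\Var X_n})\to\cN$ for almost every $\bo$.
\item[(b)] If $(T_k)$ is non-decreasing and \eqref{A} fails, then for almost every $\bo$ the walk has no limit law in $\bo$.
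\end{itemize}
\end{theorem}

\begin{corollary}[\bf The critical window]\label{window}
Let $(T_k)$ be non-decreasing with $T_k^{s-1}\sim k/(\log\log k)^\alpha$, $\alpha\in\R$. A quenched limit law exists in probability if and only if $\alpha>0$. It exists almost surely if and only if $\alpha>2$.
\end{corollary}

\begin{theorem}[\bf Fast cooling]\label{T4}
If $n^{-1}\sum_kT_{k,n}\ind{T_{k,n}\le Kn^{1/s}}\to0$ for every $K<\infty$, then $\Lq(\bar X_n/n^{1/s})\Longrightarrow\cQ_\infty$.
\end{theorem}

\begin{remark}[\bf What is left open]
We prove the necessity of \eqref{A} only for non-decreasing sequences. When \eqref{G} fails, we identify the random limit only in the settings of Theorems~\ref{T1} and~\ref{T4}.
\end{remark}

\section{Proofs: RWRE asymptotics}\label{S4}

Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $\mu$ and on parameters that have been fixed. Let $\chi(x)=|x|\wedge x^2$. For martingale differences $\eta_i$, truncation at $1$, recentering and Doob's inequality give
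\begin{equation}\label{chi}
\EE\,\chi\Big(\max_k|\eta_1+\dots+\eta_k|\Big)\le C\sum_i\EE\chi(\eta_i).
\end{equation}

\subsection{Tail estimates for one walk}

\begin{lemma}[\bf Tail bound]\label{tail}
For all integers $T\ge1$ and all $y>0$,
\begin{equation}\label{tailb}
\PP\Big(\max_{0\le x\le T}|H_x-x/v|>y\Big)+\PP(|Z_T-vT|>y)\le CTy^{-s}.
\end{equation}
Consequently $|\EE Z_T-vT|\le CT^{1/s}$, $\Var Z_T\le CT^{3-s}$ and $\EE\chi((Z_T-\EE Z_T)/y)\le Cq(T,y)$.
\end{lemma}

\begin{proof}
The crossing times $h_i=H_{i+1}-H_i$ are independent under $P^\omega_0$. With $W_i=\sum_{j\le i}\rho_j\cdots\rho_i$, the standard formulas for their moments (see \cite{PZ}) give
\[
E^\omega_0h_i=1+2W_i,\qquad \Var^\omega h_i\le8\sum_{j\le i}\rho_{j+1}\cdots\rho_i\,(W_j+W_j^2).
\]
By \cite{Kes}, $\PP(W_0>y)\le Cy^{-s}$. Hence $\EE[1\wedge t(W_0+W_0^2)]\le Ct^{s/2}$ for $t>0$. Since $\langle\rho_0^{s/2}\rangle<1$ and $t\mapsto1\wedge t$ is subadditive,
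\[
\EE\Big[1\wedge y^{-2}\sum_{0\le i<T}\Var^\omega h_i\Big]\le CTy^{-s}.
\]
Kolmogorov's inequality under $P_0^\omega$ now gives the required bound for $\max_x|H_x-E_0^\omega H_x|$.

The variables $\eta_i=W_i-\langle\rho_0\rangle(1+W_{i-1})$ are identically distributed martingale differences with tail $O(y^{-s})$. They satisfy
\[
\sum_{0\le i<x}\eta_i=\tfrac12(1-\langle\rho_0\rangle)(E_0^\omega H_x-x/v)+\langle\rho_0\rangle(W_{x-1}-W_{-1}).
\]
So \eqref{chi} and a union bound give the required bound for $\max_x|E_0^\omega H_x-x/v|$.

The walk makes unit steps, so
\begin{equation}\label{lip}
|Z_T-x|\le|T-H_x|.
\end{equation}
Taking $x=\lfloor vT\rfloor$ completes the proof of \eqref{tailb}. The other claims follow by integrating the tail and using $|Z_T|\le T$.
\end{proof}

The $h_i$ are stationary under $\PP$. Applying \eqref{tailb} on intervals of length $\delta T$ and letting $\delta\to0$, we find that for deterministic $x\asymp T$ and random $x'=x+o_\PP(T)$,
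\begin{equation}\label{ans}
H_{x'}-x'/v=H_x-x/v+o_\PP(T^{1/s}).
\end{equation}

\subsection{Several walks in one environment}

Let $Z^1,\dots,Z^m$ start at $\mathbf x=(x^1,\dots,x^m)\in\Z^m$ and move independently in the same environment. Their \emph{lags} at time $T$ form the vector $\Delta$, where $\Delta^i=x^i+vT-Z_T^i$.

Let $\mathfrak F_K$ be the class of $K$-Lipschitz functions $F:\R^m\to\mathbb C$ with $|F(d)|\le K|d|^2$. For $u\in\R^m$, the function $F_u(d)=\exp(-iu\cdot d)-1+iu\cdot d$ belongs to such a class. For $\ell\in(0,\infty)$ and $\mathbf x\in\R^m$ put
\begin{align*}
J_\ell F(\mathbf x)&=\frac\kappa\ell\int_\R dw\int_0^\infty\frac{d\beta}{\beta^{1+s}}\;\EE F\big((g_\ell(x^i-w,\beta e_i))_{i\le m}\big),\\
J_\infty F&=\kappa\int_0^\infty\frac{d\beta}{\beta^{1+s}}\;\EE F\big((\beta e_i)_{i\le m}\big).
\end{align*}
These are invariant under a common translation of the $x^i$. For $m=1$,
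\begin{equation}\label{J1}
J_\ell\mathbf 1_{(t,\infty)}=K_0v\,t^{-s}(1-t/\ell)_+ .
\end{equation}
Hence $J_\ell F(\mathbf x)$ is bounded uniformly in $\ell$, $\mathbf x$ and $F\in\mathfrak F_K$. Substituting $w=\ell w'$ and using dominated convergence, we see that it is jointly continuous in $\ell\in(0,\infty]$, in $\mathbf x$, and in $F\in\mathfrak F_K$ for pointwise convergence.

Let $\Lambda=\int_0^\infty\lambda\beta^{-1-s}\,\PP((\beta e_i)_{i\le m}\in\cdot)\,d\beta$. When $\mathbf x=0$, Proposition~\ref{PS} gives
\begin{equation}\label{joint}
x^{-1/s}(H_x^i-x/v)_{i\le m}\Longrightarrow\mathbf S,
\end{equation}
where $\mathbf S$ is the centered $s$-stable vector with L\'evy measure $\Lambda$.

\begin{lemma}[\bf Joint stable limit]\label{stable}
If $T\to\infty$ and $\max_{i,i'}|x^i-x^{i'}|=o(T)$, then the characteristic function of $-T^{-1/s}(\Delta-\EE\Delta)$ converges to $u\mapsto\exp(J_\infty F_u)$.
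\end{lemma}

\begin{proof}
Translate so that $\max_ix^i=0$. Put $x=\lfloor vT\rfloor$ and $S^i=H_x^i-(x-x^i)/v$. By \eqref{tailb}, $H_0^i=|x^i|/v+o_\PP(T^{1/s})$. So \eqref{joint} gives $T^{-1/s}(S^i)_i\Longrightarrow v^{1/s}\mathbf S$.

By \eqref{ans}, walk $i$ hits $\lfloor x^i+v(T-S^i)\rfloor$ at time $T+o_\PP(T^{1/s})$. Then \eqref{lip} gives $\Delta^i=vS^i+o_\PP(T^{1/s})$. The limit of $T^{-1/s}\Delta$ is thus centered with L\'evy measure $v^{1+s}\Lambda$. The means converge too, since \eqref{tailb} gives uniform integrability.
\end{proof}

To treat large lags we need a regeneration structure common to the $m$ walks. Generate walk $i$ by its own stacks of left and right instructions, one stack per site. Let $D^i_x$ be the total number of steps from $x$ to $x-1$ made by a walk that uses these stacks and starts at or to the left of $x$. By transience, $D_x^i$ depends only on the stacks at sites $\ge x$.

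Given $\omega$, the variable $D_x^i$ is a sum of $D^i_{x+1}+1$ independent geometric variables of mean $\rho_x$, read from the stack at $x$ \cite{KKS}. Hence, under $\PP$, the vectors $\mathbf D_x=(D_x^i)_{i\le m}$ form a stationary Markov chain when read from right to left. They therefore also do so when read from left to right.

Call $x$ a \emph{cut site} if $\mathbf D_x=0$, and let $x^+$ be the first cut site strictly to the right of $x$. For a cut site $x$ put
\[
L_x=x^+-x,\qquad R_x^i=L_x+2\sum_{x<x'<x^+}D^i_{x'},\qquad \xi_x=(R_x^i-L_x/v)_{i\le m}.
\]
At other sites set these quantities to zero. If $x\ge x^i$ is a cut site, then $R_x^i=H^i_{x^+}-H^i_x$, and walk $i$ spends this time in $[x,x^+)$. By the strong Markov property, the pairs $(L_x,\mathbf R_x)$ at the successive cut sites to the right of any fixed site are i.i.d.

\begin{lemma}[\bf Cut sites]\label{cut}
The variable $0^+$ has an exponential tail, and a walk started at $0$ satisfies $\EE H_{0^+}<\infty$. Moreover $\EE\xi_0=0$. As $t\to\infty$, both $t^s\PP(\xi_0/t\in\cdot)$ and $t^s\PP(\mathbf R_0/t\in\cdot)$ converge weakly to $\Lambda$ outside every ball centered at the origin.
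\end{lemma}

\begin{proof}
With $|\mathbf D|=\sum_iD^i$ we have $\EE[\,|\mathbf D_x|\mid\mathbf D_{x+1}]=\langle\rho_0\rangle(|\mathbf D_{x+1}|+m)$. The chain can jump to $0$ from every state. By this geometric drift condition \cite[Chapter 15]{MT}, the chain started from $d$ avoids $0$ for $n$ steps with probability at most $C(1+|d|)e^{-cn}$. Since $\EE D_0^i=\sum_{j\ge1}\langle\rho_0\rangle^j<\infty$, the variable $0^+$ has an exponential tail, and so does $L_0$. H\"older's inequality and \eqref{tailb} then give $\EE H_{0^+}=\sum_{i\geq0}\EE[h_i\ind{0^+>i}]<\infty$.

Start all walks at $0$. Let $x_1<x_2<\cdots$ be the positive cut sites and $p_0=\PP(\mathbf D_0=0)$. Then $x_n/n\to1/p_0$, so \eqref{ans} and \eqref{joint} give
\[
n^{-1/s}\sum_{j<n}\xi_{x_j}\Longrightarrow p_0^{-1/s}\mathbf S .
\]
The summands are i.i.d. By the necessity part of the convergence criterion for such sums \cite[Chapter 15]{Kal}, $n\PP(n^{-1/s}\xi_{x_1}\in\cdot)\to\Lambda/p_0$ outside every ball centered at the origin. Off the origin, $\PP(\xi_0\in\cdot)=p_0\PP(\xi_{x_1}\in\cdot)$. This proves the claim for $\xi_0$, and the claim for $\mathbf R_0$ follows from the tail of $L_0$. In particular $\xi_0$ is integrable, and the law of large numbers forces $\EE\xi_0=0$.
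\end{proof}

\begin{proposition}[\bf The effect of one trap]\label{trap}
Fix $m$, $K$ and $\eps>0$. As $p:=Ty^{-s}\to0$ with $T\ge\eps y$,
\[
\EE F(\Delta/y)=p\,\big(J_{vT/y}F(\mathbf x/y)+o(1)\big),
\]
uniformly in $F\in\mathfrak F_K$ and $\mathbf x\in\Z^m$.
\end{proposition}

\begin{proof}
We have $p\ge\eps y^{1-s}$, so $y\to\infty$ and $1/y=o(p)$. By \eqref{tailb} and \eqref{J1}, cutting $F$ off below radius $2a$ and above radius $1/a$ changes both sides by at most $C(a^{2-s}+a^{s-1})p$. So we may fix $a>0$ and assume that the functions $F$ are uniformly bounded, uniformly Lipschitz and zero on $\{|d|\le a\}$.

Take $0<\eta'<\eta$, with $\eta$ small compared with $a$ and $\eps$. Let $I=\Z\cap\bigcup_i(x^i,x^i+T]$, and call $x\in I$ \emph{deep} if $|\xi_x|>\eta'y$. Let $\mathcal G$ be the event that:
\begin{itemize}
\item[(i)] each walk $i$ reaches $(x^i)^+$ within $\eta y$ steps, and $L_x\le\eta y$ for all $x\in I$;
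\item[(ii)] there is at most one deep site;
\item[(iii)] $\big|\sum_{x^i<x\le x'}\xi_x\ind{|\xi_x|\le\eta'y}\big|\le\eta y$ for all $i$ and all $x'\le x^i+T$.
\end{itemize}
By Lemma~\ref{cut}, (i) fails with probability $o(p)$. By the Markov property at the second deep site, (ii) fails with probability $O(p^2)$. Each sum in (iii) has at most $T$ i.i.d.\ terms, of mean $O(y^{1-s})=o(y/T)$ and second moment at most $C(\eta'y)^{2-s}$. Kolmogorov's inequality therefore gives
\[
\PP(\mathcal G^c)\le C(\eta')^{2-s}\eta^{-2}p+o(p).
\]

Define the vector $A_x$ by $A_x^i=g_{vT}(x^i+vT-x,\,vR_x^i)$. It vanishes for $x\notin I$. We claim that on $\mathcal G$ we have $\Delta=A_x+O(\eta y)$ if $x$ is deep, and $\Delta=O(\eta y)$ if no site is deep.

Indeed, let $x'$ be the last cut site reached by walk $i$ by time $T$, so that $Z_T^i=x'+O(\eta y)$. There are three cases.
\begin{itemize}
\item No site of $(x^i,x']$ is deep. Then $x'=x^i+vT+O(\eta y)$. So $\Delta^i=O(\eta y)$, and also $A_x^i=O(\eta y)$ for a deep site $x$, if there is one.
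\item The site $x'$ is deep. Then $\Delta^i=x^i+vT-x'+O(\eta y)$, and this lies in $[0,vR^i_{x'}]$ up to $O(\eta y)$.
\item Some $x\in(x^i,x')$ is deep. Then $\Delta^i=vR_x^i+O(\eta y)$, and this is at most $x^i+vT-x$.
\end{itemize}
The claim follows.

Let $N$ be the number of $x\in I$ with $|\mathbf R_x|>ay/2$. Then $\EE N\le Cp$ and, as for (ii), $\EE N(N-1)=O(p^2)$. The quantity $|F(\Delta/y)-\sum_xF(A_x/y)|$ is at most $C\eta N$ on $\mathcal G$, and at most $C(1+N(N-1))$ on $\mathcal G^c$. Letting $p\to0$, then $\eta'\to0$, then $\eta\to0$, we get
\[
\EE F(\Delta/y)=\sum_{x\in I}\EE F(A_x/y)+o(p).
\]
As functions of $\mathbf R_x/y$, the terms $F(A_x/y)$ are uniformly bounded, uniformly Lipschitz and zero on a fixed ball. By Lemma~\ref{cut} we may thus replace the law of $\mathbf R_x/y$ by $y^{-s}\Lambda$, with total error $o(p)$.

What remains is a Riemann sum for $pJ_{vT/y}F(\mathbf x/y)$, of mesh $1/y$, in the variable $w=(x-vT)/y$. The integrand is bounded, and it is Lipschitz apart from $m$ jumps. So the error is again $o(p)$.
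\end{proof}

Take $m=1$, $y=T$ and $F(d)=d^2$ on $[-2,2]$. Since $(\EE\Delta)^2=O(T^{2/s})=o(T^{3-s})$, formula \eqref{J1} gives
\begin{equation}\label{var}
\Var Z_T\sim\frac{2K_0v^{3-s}}{(2-s)(3-s)}\,T^{3-s}.
\end{equation}
This is the variance formula of \cite{ACP}, so $K_0$ is the constant of the same name there. In particular $\Var Z_T\asymp T^{3-s}$ for $T\ge1$.

\begin{lemma}[\bf Lower bounds for two walks]\label{low}
Let $m=2$ and $Y^i=Z_T^i-x^i$. There is $c_0>0$ with the following properties.
\begin{itemize}
\item[(a)] If $q(T,y)\le1$, then $\EE[1\wedge(Y^1-Y^2)^2/y^2]\ge c_0q(T,y)$.
\item[(b)] We have $\EE|Z^1_T-Z_T^2|\ge|x^1-x^2|+c_0T^{2-s}\ind{|x^1-x^2|\le c_0T}$.
\item[(c)] For large $T$, $\Cov(Y^1,Y^2)\ge c_0T^{3-s}\ind{|x^1-x^2|\le c_0T}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The hypothesis means $y\ge T^{1/s}$. Suppose first that $x^1=x^2$. For bounded $T$ it suffices that $\PP(Y^1\ne Y^2)>0$. For large $T$ and $CT^{1/s}\le y\le T$, apply Proposition~\ref{trap} to $F(d)=1\wedge(d_1-d_2)^2$. The other values of $y$ follow, because the left side decreases in $y$ while $y^2$ times it increases.

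For general $x^2$, add a third walk started at $x^1$ and use $|Y^1-Y^3|\le|Y^1-Y^2|+|Y^3-Y^2|$. The two terms on the right have the same law.

(b) Say $x^1\ge x^2$. The variable $V=Z_T^1-Z_T^2$ has mean $x^1-x^2$, so $\EE|V|=x^1-x^2+2\EE V_-$. If $x^1-x^2\le vT/4$, then $V_-\ge TF(\Delta/T)$ with $F(d)=(d_1-d_2-v/4)_+$, and $J_vF(\mathbf x/T)\ge c$. So Proposition~\ref{trap} settles large $T$. For bounded $T$, take $c_0$ so small that only $x^1=x^2$ matters.

(c) By a monotone coupling, $E_x^\omega Z_T$ is non-decreasing in each coordinate of $\omega$. Harris' inequality gives $\Cov(Y^1,Y^2)=\Cov(E^\omega_{x^1}Z_T,E^\omega_{x^2}Z_T)\ge0$. For $|x^1-x^2|\le vT/4$, argue as for \eqref{var} with $F(d)=d_1d_2$ on $[-2,2]^2$.
\end{proof}

\section{Proofs: Gaussian limits}\label{S5}

By \eqref{qscale}, \eqref{chi} and Lemma~\ref{tail},
\begin{equation}\label{ui}
\EE\chi\big(\bar X_n/(hb_n)\big)\le Ch^{-s},\qquad h\ge1 .
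\end{equation}
So $\bar X_n/b_n$ is uniformly integrable. In the same way, the centered total displacement $V$ over a set of blocks of lengths $t_k$ satisfies
\begin{equation}\label{small}
\EE|V|\le Cy\sqrt\eta\qquad\text{if}\quad\sum_kq(t_k,y)\le\eta\le1 .
\end{equation}

\subsection{Overlap and concentration}

Let $\cF_k=\sigma(\omega^{(1)},\dots,\omega^{(k)})$ and $\pi_k=\Lq(X_{\tau(k)})$. Define the overlap and the spread by
\[
O_k=\pi_{k-1}^{\otimes2}\big(|x-x'|\le T_k\big),\qquad \cE_k=\sum_{x,x'}|x-x'|\,\pi_k(x)\pi_k(x').
\]
Replacing $T_k$ by a fixed multiple of $T_k$ changes $O_k$ by at most a constant factor. Indeed, $O_k$ is comparable to the sum of the squared masses of the cells of a grid of mesh $T_k$. Splitting each cell into $M$ parts reduces this sum by at most a factor $M$.

Lemma~\ref{low}(b) shows that overlap makes the spread grow:
\begin{equation}\label{drift}
\EE[\cE_k-\cE_{k-1}\mid\cF_{k-1}]\ge cT_k^{2-s}O_k .
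\end{equation}

Overlap also controls the influence of the environment. Fix a final index $k''$ and a $1$-Lipschitz function $f$, and consider the martingale
\[
N_k^f=\EE[f(\bar X_{\tau(k'')})\mid\cF_k]=\sum_x\pi_k(x)u_k(x),\qquad k\le k''.
\]
The functions $u_k$ are deterministic and $1$-Lipschitz. The $k$-th increment of $N^f$ is $\sum_x\pi_{k-1}(x)\zeta_x$, where
\[
\zeta_x=E_x^{\omega^{(k)}}u_k(Z_{T_k})-u_{k-1}(x).
\]
The variable $\zeta_x$ is centered, is bounded by $2T_k$, and has variance at most $\Var Z_{T_k}$. It depends only on $\omega^{(k)}$ within distance $T_k$ of $x$. Hence
\begin{equation}\label{varN}
|N_k^f-N_{k-1}^f|\le2T_k,\qquad\Var(N_k^f\mid\cF_{k-1})\le CT_k^{3-s}O_k .
\end{equation}

The same two bounds hold for $\cE_k$. The first is clear. For the second, write $\cE_k$ as the $\pi_{k-1}^{\otimes2}$-average of the quenched mean of $|Z^1_{T_k}-Z^2_{T_k}|$, for walks started at $x$ and $x'$. If $x-x'>2T_k$, this mean splits as $E_x^{\omega^{(k)}}Z_{T_k}-E_{x'}^{\omega^{(k)}}Z_{T_k}$. We assign its two parts to $x$ and $x'$ respectively, and do likewise if $x'-x>2T_k$. The term of any other pair $(x,x')$ is assigned to $x$. This gives $\cE_k-\EE[\cE_k\mid\cF_{k-1}]=\sum_x\pi_{k-1}(x)\zeta_x'$. Given $\cF_{k-1}$, each $\zeta_x'$ is centered, has variance at most $C\Var Z_{T_k}$, and depends only on $\omega^{(k)}$ within distance $3T_k$ of $x$. The bound follows.

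\begin{proposition}[\bf Concentration of the quenched law]\label{conc}
Fix $K$. Let $0\le k'<k''$, $y\ge B_{k''}$ and $z\in(0,1]$, and suppose that $T_k\le zy$ for $k'<k\le k''$. Put $\Theta=\sum_{k'<k\le k''}T_k^{3-s}O_k$. On the event $E^\bo|\bar X_{\tau(k')}|\le Ky$ we have
\[
\PP(\Theta>Czy^2\mid\cF_{k'})\le e^{-c/z}
\]
and, for every real $1$-Lipschitz $f$ and every $\eta\in(0,1]$,
\[
\PP\Big(\max_{k'\le k\le k''}|N_k^f-N_{k'}^f|>\eta y\Bigm|\cF_{k'}\Big)\le3e^{-c\eta^2/z}.
\]
\end{proposition}

\begin{proof}
We work conditionally on $\cF_{k'}$. Let $M$ be a martingale with $M_{k'}=0$, increments bounded by $8zy$, and predictable variation $\langle M\rangle_{k''}\le C_1\Theta$. For $0<\theta\le1/(8zy)$ the process $\exp(\theta M_k-\theta^2\langle M\rangle_k)$ is a supermartingale. Thus
\begin{equation}\label{freed}
\PP\big(\max_kM_k>C_1\theta\Theta+t\big)\le e^{-\theta t}.
\end{equation}
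Let $M^\cE$ be the martingale part of $\cE_k-\cE_{k'}$, and take $M=2(N^{|\cdot|}-N^{|\cdot|}_{k'})-M^\cE$. We have $\cE_{k''}\le2N_{k''}^{|\cdot|}$ and $N_{k'}^{|\cdot|}\le Cy$. So \eqref{drift} gives
\[
\frac{c\,\Theta}{zy}\le\cE_{k''}-M^\cE_{k''}\le Cy+M_{k''}.
\]
Apply \eqref{freed} with $t=y$ and $\theta=c'/(zy)$. For small $c'$ the term $C_1\theta\Theta$ is absorbed by the left side, which proves the first claim.

For the second, apply \eqref{freed} to $\pm(N^f-N^f_{k'})$ with $t=\eta y/2$ and $\theta=c''\eta/(zy)$, where $c''$ is small, and use the first claim.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}(a)}

Choose $\eps_n\to0$ with $\gamma_n(\eps_n)\to0$. Call a block long if $T_{k,n}>\eps_nb_n$, and short otherwise. By \eqref{small}, the long blocks contribute $o(b_n)$ to $\bar X_n$ in $L^1$. The short blocks contribute independent terms bounded by $2\eps_nb_n$. By \eqref{var}, their total variance is of order $b_n^2$ and equals $\sigma_n^2-o(b_n^2)$. Lindeberg's theorem gives $\bar X_n/\sigma_n\Longrightarrow\cN$ under $\PP$.

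Let $f$ be bounded and Lipschitz. We use the martingale above, with the last block cut off at time $n$. For a long block, boundedness of $f$ and Lemma~\ref{tail} bound the variance of the increment by $Cq(T_{k,n},b_n)$. For the short blocks we use \eqref{varN} and then \eqref{drift}. This gives
\begin{align*}
\Var\big(E^\bo f(\bar X_n/\sigma_n)\big)&\le C\gamma_n(\eps_n)+\frac{C\eps_n}{b_n}\sum_kT_{k,n}^{2-s}\,\EE O_k\\
&\le C\gamma_n(\eps_n)+C\eps_n\frac{\EE|\bar X_n|}{b_n}\longrightarrow0 .
\end{align*}
Together with the annealed limit, this proves the claim.\qed

\subsection{Proof of Theorem~\ref{T3}(a)}

Condition \eqref{A} implies $z_j\to0$. For $k\le k_j$ put
\begin{equation}\label{Phi}
\varphi_{j,k}(u)=\EE\exp(iu2^{-j}\bar X_{\tau(k)}),\qquad
\Phi_{j,k}(u)=\frac{E^\bo\exp(iu2^{-j}\bar X_{\tau(k)})}{\varphi_{j,k}(u)} .
\end{equation}
The centered block displacements are bounded by $2z_j2^j$. So, for fixed $u$ and uniformly in $k\le k_j$,
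\begin{equation}\label{lind}
\varphi_{j,k}(u)=\exp\big(-\tfrac12u^24^{-j}\Var X_{\tau(k)}\big)+o(1),
\end{equation}
and this is bounded away from $0$. By the independence of the annealed displacements,
\[
\Phi_{j,k}(u)=\EE\big[\exp(iu2^{-j}\bar X_{\tau(k_j)})\mid\cF_k\big]\big/\varphi_{j,k_j}(u).
\]
Proposition~\ref{conc}, with $k'=0$, $k''=k_j$ and $y=2^j$, applies to the real and imaginary parts of this martingale. By \eqref{A} and the Borel--Cantelli lemma, $\max_{k\le k_j}|\Phi_{j,k}(u)-1|\to0$ almost surely.

By Fubini's theorem, for almost every $\bo$ this holds for Lebesgue-almost every $u$. That is enough for L\'evy's continuity theorem. For $k_{j-1}<k\le k_j$ we have $\Var X_{\tau(k)}\asymp4^j$. Passing to subsequences on which the ratio converges, we obtain the theorem along the times $\tau(k)$. The other times follow from $T_k=o(B_k)$.\qed

\section{Proofs: random limits}\label{S6}

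Random laws $\nu_n$ converge in distribution to $\nu$ if $\EE\nu_n^{\otimes m}\to\EE\nu^{\otimes m}$ weakly for every $m$. The case $m=1$ gives tightness, and the mixed moments of the characteristic function identify the limit. So we consider $m$ walks that are independent given $\bo$, with centered positions $\bar{\mathbf X}_n$.

Put $y=n^{1/s}$ and $p_k=T_{k,n}/n$. Fix $u\in\R^m$. Let $\phi_k$ be the characteristic function at $u$ of the increment of $\bar{\mathbf X}/y$ over block $k$, cut off at time $n$, conditionally on the past. Lemma~\ref{tail} gives $|\phi_k-1|\le Cp_k$. If $p_k\to0$ and $T_{k,n}\ge\eps y$, then uniformly in the past
\begin{equation}\label{gen}
\phi_k=1+p_k\big(J_{vT_{k,n}/y}F_u(\bar{\mathbf X}_{\tau(k-1)}/y)+o(1)\big).
\end{equation}
Indeed, $\phi_k=e^{ia}(1-ia+\EE F_u(\Delta/y))$ with $a=u\cdot\EE\Delta/y$. Here $a^2=O(p_k^{2/s})=o(p_k)$, and Proposition~\ref{trap} applies.

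\subsection{Fast cooling: proof of Theorem~\ref{T4}}

Let $\psi=J_\infty F_u$. Then $e^\psi$ is the characteristic function of $\EE\cQ_\infty^{\otimes m}$ at $u$. By telescoping,
\[
\big|\EE\exp(iu\cdot\bar{\mathbf X}_n/y)-e^\psi\big|\le\sum_k\EE|\phi_k-e^{p_k\psi}|,
\]
and $|\phi_k-e^{p_k\psi}|\le Cp_k$. Choose $K_n\to\infty$ so slowly that the blocks with $T_{k,n}\le K_ny$ have $\sum p_k\to0$.

Consider any other block. By \eqref{small}, its starting points lie within $Ky$ of each other, except with probability $C/K$. On that event $|\phi_k-e^{p_k\psi}|=o(p_k)$ uniformly. To see this, pass to a subsequence on which $p_k$ converges. If the limit is positive, use Lemma~\ref{stable}. If it is zero, use \eqref{gen} and the continuity of $J$ at $\ell=\infty$.

Since $\sum_kp_k=1$, letting $n\to\infty$ and then $K\to\infty$ finishes the proof.\qed

\subsection{Critical cooling: convergence to the trap flow}\label{crit}

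\paragraph{Pathwise uniqueness.}
We use the Yamada--Watanabe argument in the form suited to monotone jump coefficients \cite{FL}. The function $g_\ell(\cdot,d)$ is bounded by $d\wedge\ell$ and has total variation $2(d\wedge\ell)$. Hence
\[
\int|g_\ell(x-w,d)-g_\ell(x'-w,d)|^2\,dw\le2(d\wedge\ell)^2|x-x'| .
\]
Let $V$ be the difference of two solutions of \eqref{sde}. It is an $L^2$ martingale. By the last display, its squared jumps accumulate at rate at most $C\ell(t)^{1-s}|V_{t-}|$. The map $x\mapsto x-g_\ell(x-w,d)$ is non-decreasing, so a jump $h$ never carries $V$ across zero. Thus $|V_{t-}+\theta h|\ge(1-\theta)|V_{t-}|$ for $\theta\in[0,1]$.

Take convex $C^2$ functions $0\le f_j\uparrow|\cdot|$ with $f_j''(x)\le2/(j|x|)$. Taylor's formula gives, for $V_{t-}\ne0$,
\[
f_j(V_{t-}+h)-f_j(V_{t-})-f_j'(V_{t-})h\le\frac{2h^2}{j|V_{t-}|}.
\]
There are no jumps from $V_{t-}=0$. By It\^o's formula, $\EE f_j(V_t)\le Cj^{-1}\int_0^t\ell(t')^{1-s}dt'$. The integral is finite because $(s-1)/s<1$. Letting $j\to\infty$ gives $V_t=0$.

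\paragraph{Convergence.}
Let $T_k\sim Ak^{1/(s-1)}$. Then $vT_k\sim r\tau(k)^{1/s}$, with $r$ as in Theorem~\ref{T1}. Put $\mathbf U^n_t=\bar{\mathbf X}_{\tau(k)}/y$ for $\tau(k)\le nt<\tau(k+1)$. Here we use $p_k$, $\phi_k$ and \eqref{gen} for complete blocks, with no cutoff at time $n$.

On bounded time intervals $T_k\le Cy$, so $\max p_k\to0$, and the increment of each coordinate over block $k$ has conditional variance at most $Cp_k$. By Aldous' criterion, the martingales $\mathbf U^n$ are tight in the Skorokhod space, and their limit points have no fixed jumps.

The process
\[
\exp(iu\cdot\mathbf U_t^n)-\sum_{\tau(k)\le nt}\exp(iu\cdot\bar{\mathbf X}_{\tau(k-1)}/y)\,(\phi_k-1)
\]
is a martingale, uniformly bounded on bounded intervals. Use \eqref{gen} for $\tau(k)\ge\delta n$ and $|\phi_k-1|\le Cp_k$ for the earlier blocks, and let $\delta\to0$. By the continuity of $J$, every limit point $\mathbf U$ makes
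\[
\exp(iu\cdot\mathbf U_t)-\int_0^t\exp(iu\cdot\mathbf U_{t'})\,J_{\ell(t')}F_u(\mathbf U_{t'})\,dt'
\]
a martingale for all $u$.

This identifies the semimartingale characteristics of $\mathbf U$ \cite[Theorem II.2.42]{JS}. A process with these characteristics is a weak solution of the corresponding equation \cite[Theorem III.2.26]{JS}; the substitution $w=\ell(t)w'$ makes the intensity homogeneous in time, as required there. That equation is the system of $m$ copies of \eqref{sde}, with a common $\Pi$ and independent marks.

Pathwise uniqueness holds coordinate by coordinate. Together with weak existence, it implies that the solution is strong and unique in law \cite{Ku}. Each coordinate is therefore the same measurable function of $\Pi$ and of its own marks. So $\mathbf U_1$ has law $\EE\cQ_r^{\otimes m}$. Finally $\bar{\mathbf X}_n/y-\mathbf U_1^n\to0$ in probability, by \eqref{small}. Hence $\Lq(\bar X_n/y)\Longrightarrow\cQ_r$.\qed

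\section{Proofs: absence of limit laws}\label{S7}

Two laws have the same \emph{type} if one is the image of the other under an increasing affine map. By the convergence of types theorem, the walk has no limit law in $\bo$ once its rescaled quenched laws have two non-Dirac limit points of different types.

For a non-Dirac law $\nu$, let $\cT(\nu)$ consist of all laws of the type of $\nu$ and all Dirac masses. This set is closed, and it is invariant under increasing affine maps.

\subsection{One trap changes the type}

\begin{lemma}[\bf Change of type]\label{type}
Fix $\cT=\cT(\nu)$, a compact set $\cK$ of non-Dirac laws, and $\eps>0$. There is $\delta>0$ with the following property. Let $T\ge\eps y$ and $p=Ty^{-s}\le\delta$. Let the starting point $Z_0$ be independent of $\omega$, and suppose that for some $c\in\R$ the law $\vartheta$ of $(Z_0-c)/y$ lies in $\cK$. Then the law $\vartheta'$ of $(Z_T-vT-c)/y$ given $\omega$ satisfies
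\[
\PP\big(\dist(\vartheta',\cT)>\delta\big)\ge\delta p .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$, $\vartheta\to\vartheta_0\in\cK$ and $vT/y\to\ell\in(0,\infty]$. Let $V$ have law $\vartheta_0$ and be independent of $e_1$. We define a measure $\mathfrak m$ on the space of laws.
\begin{itemize}
\item If $\ell<\infty$, let $\vartheta^{w,\beta}$ be the law of $V-g_\ell(V-w,\beta e_1)$. Let $\mathfrak m$ be the image of $\kappa\ell^{-1}\beta^{-1-s}dw\,d\beta$ under $(w,\beta)\mapsto\vartheta^{w,\beta}$.
\item If $\ell=\infty$, let $\vartheta^\beta$ be the law of $V-\beta e_1$. Let $\mathfrak m$ be the image of $\kappa\beta^{-1-s}d\beta$ under $\beta\mapsto\vartheta^\beta$.
\end{itemize}

We first show that $\mathfrak m$ charges the complement of $\cT\cup\{\vartheta_0\}$. Suppose $\ell<\infty$. A set of $w$ of positive measure satisfies $\vartheta_0(\{w\})=0<\vartheta_0((w,w+\ell))$. For such $w$, the law $\vartheta^{w,\beta}$ has an atom at $w$ of mass
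\[
\int_{(w,w+\ell)}e^{-(x-w)/\beta}\,\vartheta_0(dx),
\]
which is strictly increasing in $\beta$. But only countably many numbers occur as masses of atoms of laws in $\cT\cup\{\vartheta_0\}$.

Suppose $\ell=\infty$. Clearly $\vartheta^\beta\ne\vartheta_0$. Assume that $\vartheta^\beta\in\cT$ for almost every $\beta$. Letting $\beta\to\infty$ after rescaling, and letting $\beta\to0$, shows that $\cT$ contains the law of $-e_1$ and $\vartheta_0$. So $\vartheta_0$ and $\vartheta^\beta$ both have the type of $-e_1$. This is impossible, since the convolution of two exponential densities is continuous.

Thus the support of $\mathfrak m$ contains a law $\vartheta_*\notin\cT\cup\{\vartheta_0\}$. Choose a neighbourhood $\mathcal O$ of $\vartheta_*$, defined by finitely many bounded Lipschitz functions $f_l$, at positive distance from $\cT\cup\{\vartheta_0\}$. Let $\Xi$ be the bounded random vector with coordinates $\int f_l\,d\vartheta'-\int f_l\,d\vartheta$.

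A mixed moment of $\Xi$ of order $m\ge2$ is an expectation for $m$ walks whose starting points are independent copies of $Z_0$. Given the rescaled starting points $\hat x^i$, it is the expectation of $F(\Delta/y)$, where
\[
F(d)=\prod_{i\le m}\big(f_{l_i}(\hat x^i-d_i)-f_{l_i}(\hat x^i)\big).
\]
These functions lie in a fixed class $\mathfrak F_K$. By Proposition~\ref{trap} and the continuity of $J$, the moment divided by $p$ converges to the corresponding moment under $\mathfrak m$. So the finite measures $p^{-1}|\xi|^2\,\PP(\Xi\in d\xi)$ converge weakly to their analogue under $\mathfrak m$. It follows that $\liminf p^{-1}\PP(\vartheta'\in\mathcal O)>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}(b)}

Let $\nu_n=\Lq(\bar X_n/b_n)$. By \eqref{ui} these random laws are tight.

\paragraph{Step 1. The quenched law spreads on the scale $b_n$.}
Let $X'$ be a second walk in $\bo$ and put $m_n=\EE|X_n-X_n'|/b_n$. Observed at the resampling times before $n$ and at time $n$, the difference $X-X'$ is a martingale. So at each of these times $|X-X'|\le b_n$ with probability at least $1-m_n$.

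The convex function $f(x)=\sqrt{1+x^2}-1$ satisfies $f(x)\le|x|$, and
\[
f(x+h)-f(x)-f'(x)h\ge c(1\wedge h^2)\qquad\text{for }|x|\le1 .
\]
Summing over the blocks and using Lemma~\ref{low}(a), we get $m_n\ge c(1-m_n)\sum_kq(T_{k,n},b_n)$. Thus $m_n\ge c$. Uniform integrability then gives $\EE[1\wedge|X_n-X_n'|/b_n]\ge c$.

Consequently, for large $K$, the compact set of non-Dirac laws
\[
\cK_K=\Big\{\vartheta:\ \int|x|\,\vartheta(dx)\le K,\ \iint(1\wedge|x-x'|)\,\vartheta(dx)\vartheta(dx')\ge1/K\Big\}
\]
satisfies $\PP(\nu_n\in\cK_K)\ge c_*>0$ for all $n\geq 1$.

\paragraph{Step 2. No single type attracts the quenched law.}
We show that for every $\cT=\cT(\nu)$ there is $\delta'>0$ with
\begin{equation}\label{away}
\limsup_n\PP\big(\dist(\nu_n,\cT)>\delta'\big)>0 .
\end{equation}
Rescaling by a factor bounded above and below changes $\dist(\cdot,\cT)$ by at most a constant factor. So we may work on any scale comparable to $b_n$.

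Suppose first that $\limsup_kT_kb_{\tau(k-1)}^{-s}>0$. For a small fixed $\delta_1>0$ and infinitely many $k$, we can take $y=b_{\tau(k-1)}$ and $T=\lfloor\delta_1y^s\rfloor\le T_k$. For $n=\tau(k-1)+T$ we have $y\le b_n\le2y$. Step 1 and Lemma~\ref{type}, applied given $\cF_{k-1}$, yield \eqref{away}.

Suppose now that $T_kb_{\tau(k-1)}^{-s}\to0$, so that $\max_kT_{k,n}b_n^{-s}\to0$. Since \eqref{G} fails, there is $\eps\in(0,1)$ with $\gamma_n(\eps)>\eps$ for infinitely many $n$. Take a large such $n$. Put $y=b_n$ and $\vartheta_k=\Lq(\bar X_{\tau(k)}/y)$, and give block $k$ the weight $q_k=q(T_{k,n},y)$. The weights are uniformly small and add up to $1$. The \emph{long} blocks, those with $T_{k,n}>\eps y$, have total weight at least $\eps^2$.

Discard the last block, and an initial stretch of total weight between $\eps^2/4$ and $\eps^2/3$. For each remaining $k$, \eqref{qscale} gives $(b_{\tau(k-1)}/y)^s\ge\eps^2/4$. Hence $\PP(\vartheta_{k-1}\in\cK_{K'})\ge c_*$ for some $K'=K'(\eps)$. Let $\delta$ be given by Lemma~\ref{type} for $\cK_{K'}$ and $\eps$. Fix $\eta\in(0,1)$ with $C\sqrt\eta\le\delta/4$, where $C$ is the constant in \eqref{small}.

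Split the remaining blocks into at most $3/\eta$ windows of consecutive blocks, each of weight at most $\eta$. In one window the long blocks have weight at least $\eps^2\eta/6$. Let $\mathsf k$ be the first index in that window with $\dist(\vartheta_k,\cT)>\delta$, and let $P$ be the probability that there is one. For a long block $k$ of the window, Lemma~\ref{type} gives
\[
\PP(\mathsf k=k)\ge\delta q_k(c_*-P).
\]
Summing over $k$ shows that $P\ge\min\{c_*/2,\ c_*\delta\eps^2\eta/12\}$.

Let $k''$ be the last index of the window. By \eqref{small}, $\EE[\dist(\vartheta_{k''},\vartheta_k)\mid\cF_k]\le\delta/4$ for all $k$ in the window. So $\dist(\vartheta_{k''},\cT)>\delta/2$ with probability at least $P/2$. This proves \eqref{away}.

\paragraph{Step 3. Conclusion.}
Let $\mathcal S$ be the set of laws $\vartheta$ such that $\limsup_n\PP(\nu_n\in\mathcal O)>0$ for every neighbourhood $\mathcal O$ of $\vartheta$. By a covering argument, $\mathcal S$ meets every compact set $\cK$ with $\limsup_n\PP(\nu_n\in\cK)>0$. So Step 1 gives a non-Dirac law $\nu\in\mathcal S$. Step 2 and tightness give a law $\nu'\in\mathcal S\setminus\cT(\nu)$.

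Suppose there were a quenched limit $\nu''$ in probability. For each $i$ we could pick a time $n$ and an environment for which $\nu_n$ is within $1/i$ of $\nu$, and an increasing affine image of $\nu_n$ is within $1/i$ of $\nu''$. Then $\nu$ has the type of $\nu''$. The same holds for $\nu'$, a contradiction.

It remains to show that each $\vartheta\in\mathcal S$ is almost surely a limit point of $(\nu_n)$. Given $\delta>0$, choose times $n_i$ with $\inf_i\PP(\dist(\nu_{n_i},\vartheta)<\delta)>0$ and $\sum_i1/b_{n_i}<\infty$. The event
\[
\liminf_i\dist(\nu_{n_i},\vartheta)\le\delta
\]
has positive probability.

Two walks in $\bo$ started at time $\tau(k)$ from sites $x\le x'$ of equal parity can be coupled to stay ordered. The annealed mean of their distance is then $x'-x$ at all later times. So restarting the walk at time $\tau(k)$ from the site $\tau(k)$ changes $\nu_{n_i}$ by a distance of mean at most $2\tau(k)/b_{n_i}$, which is summable in $i$. Up to null sets, the event above therefore does not depend on $\omega^{(1)},\dots,\omega^{(k)}$. By Kolmogorov's zero--one law it has probability one. Thus $\nu$ and $\nu'$ are almost surely both limit points.\qed

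\subsection{Proof of Theorem~\ref{T3}(b)}

\paragraph{Step 1. Reductions.}
For non-decreasing $(T_k)$,
\begin{equation}\label{equiv}
\eqref{G}\quad\Longleftrightarrow\quad z_j\to0 .
\end{equation}
One direction was noted in Section~\ref{S3}. For the other, assume \eqref{G}. Given $k$, let $n$ be the first time with $b_n\ge2b_{\tau(k)}$, so that $b_n\sim2b_{\tau(k)}$. The first $k$ blocks contribute at most $2^{-s}$ to $\sum_iq(T_{i,n},b_n)=1$. A last block of length at most $b_n$ contributes $o(1)$. If $T_k>\eps b_n$, with $\eps<1$, then monotonicity gives $\gamma_n(\eps)\ge\frac12-o(1)$. Hence $T_k=o(b_{\tau(k)})$. So $b_{\tau(k)}=B_k$ for large $k$, and $z_j\to0$.

By Theorem~\ref{T2}(b) we may therefore assume $z_j\to0$. Then, by Theorem~\ref{T2}(a), $\cN$ is almost surely a limit point of the rescaled quenched laws. We shall find a second limit point that is neither Gaussian nor Dirac.

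Fix $\eps$ with $\sum_je^{-\eps/z_j}=\infty$. The series still diverges over
\[
\mathcal J=\{j:\ z_{j+1}\le2z_j,\ z_j\ge1/j\}.
\]
Indeed, a run of indices along which $z_j$ more than doubles ends at some $j'$ with $z_{j'+1}\le2z_{j'}$. The sum over the run is at most $\sum_{l\ge0}e^{-\eps2^l/z_{j'}}\le Ce^{-\eps/z_{j'}}$. The terms with $z_j<1/j$ are summable.

Let $j\in\mathcal J$ be large, and put $z=z_j$ and $y=2^{j+1}$. The blocks with $k_j<k\le k_{j+1}$ satisfy
\begin{equation}\label{epoch}
2^j/j\le zy/2\le T_k\le2zy,\qquad\sum_{k_j<k\le k_{j+1}}T_k^{3-s}\ge y^2/2 .
\end{equation}
Write $\vartheta_k=\Lq(\bar X_{\tau(k)}/y)$. In the notation \eqref{Phi}, write $\varphi_k=\varphi_{j+1,k}$ and $\Phi_k=\Phi_{j+1,k}$. We shall use the martingale
\[
M_k=\im\big(\Phi_k(2)-2\Phi_k(1)\big)=\int f_k\,d\vartheta_k,\qquad
f_k(x)=\im\Big(\frac{e^{2ix}}{\varphi_k(2)}-\frac{2e^{ix}}{\varphi_k(1)}\Big).
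\]
Its increments are bounded by $Cz$.

Let $\eta>0$ be small; it is fixed in Steps 3 and 4, and no constant below depends on it. Let $G_j\in\cF_{k_j}$ be the event that $\int|x|\,d\vartheta_{k_j}\le K$ and $|\Phi_{k_j}(u)-1|\le\eta^2$ for $u=1,2,3,4$. By Jensen's inequality, $\int|x|\,d\vartheta_k\le N_k^{|\cdot|}/y$. So Proposition~\ref{conc} gives $\PP(G_j)\to1$ for a suitable $K$. In Steps 2 and 3 we condition on $\cF_{k_j}$ and assume $G_j$.

\paragraph{Step 2. The martingale has variance at least of order $z$.}
Let $\eta_0$ be a small constant, and assume $\eta^2\le\eta_0/2$. Apply Proposition~\ref{conc} with $k'=k_j$ and $k''=k_{j+1}$. Outside an event $\mathcal B$ of probability at most $Ce^{-c/z}$ we have, for $k_j\le k\le k_{j+1}$,
\begin{equation}\label{good}
\Theta\le Czy^2,\qquad\int|x|\,d\vartheta_k\le C,\qquad\max_{u=1,2,3,4}|\Phi_k(u)-1|\le\eta_0 .
\end{equation}

Put $\hat x=(x-\EE X_{\tau(k-1)})/y$. Let $Y_x$ be the centered displacement over block $k$ of a walk started at $x$. Taylor's formula gives $M_k-M_{k-1}=\sum_x\pi_{k-1}(x)\zeta_x$, where the centered variables $\zeta_x$ satisfy
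\[
\zeta_x=y^{-1}f_k'(\hat x)\,E_x^{\omega^{(k)}}Y_x+r_x,\qquad \EE r_x^2\le Cz^2y^{-2}T_k^{3-s}.
\]
For $|x-x'|>2T_k$, the variables $\zeta_x$ and $\zeta_{x'}$ are independent. Otherwise $f_k'(\hat x')=f_k'(\hat x)+O(z)$, and Lemma~\ref{low}(c) gives
\[
\Cov(\zeta_x,\zeta_{x'})\ge y^{-2}T_k^{3-s}\big(c_0f_k'(\hat x)^2\ind{|x-x'|\le c_0T_k}-Cz\big).
\]

The function $(f_k')^2$ is a trigonometric polynomial of degree $4$ with bounded coefficients. By \eqref{lind} and \eqref{good}, its $\vartheta_{k-1}$-integral is within $C\eta_0+o(1)$ of its integral against a centered Gaussian law with variance of order one. For small $\eta_0$ it is therefore at least $c$.

So, off $\mathcal B$, the set $\{x:|\hat x|\le C,\ f_k'(\hat x)^2\ge c\}$ has $\pi_{k-1}$-mass at least $c$. By \eqref{epoch} it is covered by $C/z$ intervals of length $c_0T_k$. The Cauchy--Schwarz inequality now gives
\[
\Var(M_k\mid\cF_{k-1})\ge y^{-2}T_k^{3-s}(cz-CzO_k).
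\]
We sum this using \eqref{epoch} and \eqref{good}. Off $\mathcal B$, the predictable variation of $M$ over $(k_j,k_{j+1}]$ is at least $cz-Cz^2\ge c_1z$, for a constant $c_1>0$.

\paragraph{Step 3. A lower bound for a deviation.}
Continue $M$ after $k_{j+1}$ by independent symmetric steps $\pm z$. Let $\mathsf k$ be the first index at which its predictable variation, counted from $k_j$, reaches $c_1z$. This is a bounded stopping time. The variation at $\mathsf k$ is at most $2c_1z$, and $\mathsf k\le k_{j+1}$ off $\mathcal B$.

Every centered variable $V$ with $|V|\le1$ satisfies $\exp(\EE V^2/4)\le\EE e^V\le\exp(\EE V^2)$. Put $\theta=\eta/z$ and $S=M_{\mathsf k}-M_{k_j}$. For small $\eta$, optional stopping gives
\[
\EE e^{\theta S}\ge e^{c_1\eta^2/(4z)},\qquad\EE e^{2\theta S}\le e^{8c_1\eta^2/z}.
\]
By the Paley--Zygmund inequality, for large $j$,
\[
\PP(S\ge c_1\eta/8)\ge\tfrac14e^{-8c_1\eta^2/z}.
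\]

By Proposition~\ref{conc} there is a constant $K_1$ such that, for small $\eta$, the event $\max_{k_j\le k\le k_{j+1}}|\Phi_k(1)-1|>K_1\eta$ has probability at most $Ce^{-9c_1\eta^2/z}$. For small $\eta$ the same bound holds for $\mathcal B$. We also require $9c_1\eta^2\le\eps$, and we note that $|M_{k_j}|\le3\eta^2$.

Hence, for large $j$, with conditional probability at least $e^{-\eps/z_j}$ some $k\in(k_j,k_{j+1}]$ satisfies
\begin{equation}\label{bad}
\int|x|\,d\vartheta_k\le C,\qquad|\Phi_k(1)-1|\le K_1\eta,\qquad M_k\ge c_1\eta/9 .
\end{equation}

\paragraph{Step 4. A non-Gaussian limit point.}
Since $\PP(G_j)\to1$, the series $\sum_{j\in\mathcal J}e^{-\eps/z_j}\mathbf 1_{G_j}$ has infinite expectation on every event of positive probability. So it diverges almost surely. By L\'evy's conditional Borel--Cantelli lemma, \eqref{bad} occurs for infinitely many $j$, almost surely.

Along a subsequence of these occurrences, $\vartheta_k$ converges to a law $\vartheta$ and, by \eqref{lind}, $\Phi_k$ converges pointwise to a function $\Phi$. Suppose that $\vartheta$ is Gaussian or Dirac. Then $\Phi(u)=\exp(iau+bu^2)$ with $a,b$ real, so that $\Phi(2)=\Phi(1)^2|\Phi(1)|^2$. It follows that
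\[
\im\big(\Phi(2)-2\Phi(1)\big)=2\im\Phi(1)\,\big(|\Phi(1)|^2\operatorname{Re}\Phi(1)-1\big)=O(K_1^2\eta^2).
\]
For small $\eta$ this contradicts \eqref{bad}. So $\vartheta$ is the required limit point.\qed

\section{Polynomial and nearly critical cooling}\label{S8}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have $T_k^2/B_k^2\asymp T_k^{s-1}/k\asymp k^{a(s-1)-1}$. If $a<1/(s-1)$, then $z_j$ decays exponentially and Theorem~\ref{T3}(a) applies. The critical case was proved in Section~\ref{crit}. If $a>1/(s-1)$, then $T_k/\tau(k)^{1/s}\to\infty$ and Theorem~\ref{T4} applies.

For $a\ge1/(s-1)$ and small $\eps$, blocks longer than $\eps n^{1/s}$ fill a positive fraction of $[0,n]$. Since $b_n\le n^{1/s}$, condition \eqref{G} fails. Theorem~\ref{T2}(b) gives the last claim.
\end{proof}

\begin{remark}[\bf Recovering the annealed trichotomy]
In the normal case, summing \eqref{var} over the blocks gives the explicit norming of \cite[Theorem 1]{ACP}. By \eqref{J1}, $\EE\cQ_\infty$ is the centered stable law with L\'evy density $K_0vs|x|^{-s-1}$ on $x<0$. For $m=1$ the characteristics of \eqref{sde} are deterministic. So $\EE\cQ_r$ is centered and infinitely divisible, and its L\'evy measure gives $(-\infty,-t)$ the mass
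\[
K_0v\,t^{-s}\int_0^1\Big(1-\frac t{ru^{1/s}}\Big)_+du .
\]
Differentiating yields the density $K_0vs|x|^{-s-1}(1+x/r)_+$ on $x<0$. These are the stable and the generalized tempered stable limits found in \cite{ACP}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{window}]
Here $T_k^2/B_k^2\asymp(\log\log k)^{-\alpha}$ and $\log B_k\asymp\log k$. So $z_j\asymp(\log j)^{-\alpha/2}$. Thus $z_j\to0$ exactly when $\alpha>0$, and \eqref{A} holds exactly when $\alpha>2$. Now apply \eqref{equiv} and Theorems~\ref{T2} and~\ref{T3}.
\end{proof}

\end{document}
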